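\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[mathscr]{eucal}
\usepackage[margin=2.7cm]{geometry}
\allowdisplaybreaks

\newcommand{\hA}{\mathscr{A}}
\newcommand{\hB}{\mathscr{B}}
\newcommand{\hC}{\mathscr{C}}
\newcommand{\hH}{\mathscr{H}}
\newcommand{\sfA}{\mathsf{A}}
\newcommand{\sfB}{\mathsf{B}}
\newcommand{\sfH}{\mathsf{H}}
\newcommand{\sfS}{\mathsf{S}}
\newcommand{\sfU}{\mathsf{U}}
\newcommand{\sfV}{\mathsf{V}}
\newcommand{\sfW}{\mathsf{W}}
\newcommand{\oZ}{\mathbb{Z}}
\newcommand{\oR}{\mathbb{R}}
\newcommand{\hSL}{\widehat{s\ell}(2)}
\newcommand{\psum}{\sideset{}{'}\sum}
\newcommand{\bref}[1]{\textbf{\textup{\ref{#1}}}}
\DeclareMathOperator*{\res}{res}

\numberwithin{equation}{section}
\swapnumbers
\newtheorem{thm}[subsubsection]{Theorem}
\newtheorem{lemma}[subsubsection]{Lemma}
\newtheorem{Lemma}[subsection]{Lemma}

\begin{document}

\title[Higher string functions from one contour integral]{Modular
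  transformations of the higher string functions from one contour
  integral}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  We give a short proof of Semikhatov's $S$-transformation formulas
  for the higher string functions $\hA_{n,r}(\tau)$ and
  $\hB_{n,r}(\tau)$ of the logarithmic $\hSL_k/u(1)$ model.  The
  residue theorem is applied to a theta quotient multiplied by the
  Mordell-type integral $\Phi$.  Two sides of a parallelogram give the
  string functions, the other two give their $S$-transforms, and the
  two enclosed poles give the $\Phi$-terms.  No Appell functions,
  character decompositions, or nonholomorphic completions are needed.
  The outcome is one identity for a generating function.  Its first
  three Taylor coefficients are the Kac--Peterson formula and
  Semikhatov's two formulas, and the others cover string functions of
  all higher orders.
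\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
The string functions $\hC_{n,r}$ of integrable $\hSL_k$ modules span a
finite-dimensional representation of the modular group~\cite{KP}.
Semikhatov~\cite{S} introduced two ``logarithmic'' companions,
$\hB_{n,r}$ and $\hA_{n,r}$, and found their behavior under
$\tau\mapsto-1/\tau$.  We prove his formulas by treating the three
families together.

Let $k\geq1$ be an integer and $p=k+2$.  For integers $n$ and
$0\leq r\leq p$ with $n+r$ odd, we set
\begin{multline}\label{H-def}
  \hH_{n,r}(\tau,u)=\frac{q^{-\frac{n^2}{4k}}}{\eta(\tau)^2}
  \sum_{a\in\oZ}e^{2i\pi u(a-\frac{n}{2k})}\\
  \times\sum_{j\geq1}(-1)^{j+1}
  \Bigl(q^{\frac12j(j-n)+\frac{(2ap+r)^2}{4p}+\frac12j(2ap+r)}
  -(r\mapsto-r)\Bigr).
\end{multline}
The $j$-sum is taken first; convergence is shown in~\bref{sec:proof-mean}.
The functions in~\cite{S} are the same series with the weights $1$,
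$a-\frac{n}{2k}$, and $(a-\frac{n}{2k})^2$ in place of the
$u$-dependent exponential, that is,
\begin{equation}\label{H-Taylor}
  \hH_{n,r}(\tau,u)=\hC_{n,r}(\tau)+2i\pi u\,\hB_{n,r}(\tau)
  -2\pi^2u^2\hA_{n,r}(\tau)+O(u^3).
\end{equation}
The transformation laws of $\hB_{n,r}$ and $\hA_{n,r}$ contain the
function~\cite{STT}
\begin{equation}\label{Phi-def}
  \Phi(\tau,\mu)=-\frac{i}{2\sqrt{-i\tau}}
  -\frac12\int_{\oR}e^{-\pi x^2}\,
  \frac{\sinh\bigl(\pi x\sqrt{-i\tau}\,(1+2\frac{\mu}{\tau})\bigr)}
  {\sinh\bigl(\pi x\sqrt{-i\tau}\bigr)}\,dx
\end{equation}
and its derivative $\Phi'=\frac{1}{2i\pi}\,\partial\Phi/\partial\mu$.

\subsection{Background and earlier work}
In~\cite{S}, the higher string functions come from the characters of
the $W$-algebra that logarithmically extends $\hSL_k$~\cite{S-sl2}.
Those characters are decomposed into theta functions, Appell
functions, and their derivatives.  The decomposition is then
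$S$-transformed in two ways, using the modular properties of the
characters from~\cite{S-sl2} and those of the Appell functions
from~\cite{STT}.  After coefficients are compared, the $\Phi$-terms are
resummed by the scaling and modular identities for~$\Phi$.  The
calculation is done once for $\hB$ and again, at greater length,
for~$\hA$.  We know of no other proof of these formulas.

There is also a general theory of such series.  Zwegers~\cite{Z}
describes the modular behavior of indefinite theta series and of
Fourier coefficients of meromorphic Jacobi forms by means of
nonholomorphic completions.  See~\cite{DMZ} for a refinement,
and~\cite{BM} for an application to string functions of fractional
level.  To reach Semikhatov's formulas that way, one would construct a
completion, use its modularity, and then convert the $S$-transform of
the nonholomorphic part back into~$\Phi$.

\subsection{Technical issues}
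Our proof avoids these intermediate objects.  It has two parts.
\begin{itemize}
\item[--] The function $\hH_{n,r}$ is a Fourier coefficient of a theta
  quotient whose numerator has its argument shifted by $u/p$.  Keeping
  $u$ until the end removes all derivatives from the calculation.
\item[--] A Fourier coefficient is an integral along one cycle of the
  torus, and its $S$-transform is an integral along the other.  The
  function $\Phi$ satisfies one difference equation for each cycle.
  Integrating the theta quotient against $\Phi$ around a parallelogram
  therefore relates the two directly.
\end{itemize}
The only results on special functions that we use without proof are
the Jacobi triple product and the $S$-transforms of the theta and eta
functions, stated in Appendix~\ref{app:theta}.

The tools are borrowed.  The Fourier expansion~\eqref{one-over-theta}
of the reciprocal theta function is classical (see~\cite{KP,SW}).  It is
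also the starting point of~\cite{S}, where general polynomial weights
in~$a$ are used to derive the periodicity properties.  The two difference
equations belong to the classical theory of Gauss sums and Mordell
integrals~\cite{L,M}, and appear for $\Phi$ in~\cite{STT}.  Integrals over
torus cycles are used in~\cite{STT} to transform the Appell functions.
The argument closest to ours is the integration of a meromorphic Jacobi
form against an \emph{Appell} kernel around a period parallelogram, as
in~\cite[Ch.~3]{Z} and~\cite{BRZ}, which produces a decomposition of
the form.  With $\Phi$ as the kernel, the same kind of integral
produces the transformation law itself.

\subsection{Results}
\subsubsection{Notation}
Throughout, $\operatorname{Im}\tau>0$, $q^x=e^{2i\pi\tau x}$, and square
roots are principal.  A prime on a sum means that its first and last
terms are multiplied by~$\frac12$.  We put $\hH_{n,r}=0$ for even $n+r$,
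and likewise for $\hA$, $\hB$, and $\hC$, so that no parity conditions
are needed in sums.  Clearly, $\hH_{n,0}=0$.  We write $L^+=\oZ$,
$L^-=\oZ+\frac12$, and
\begin{equation*}
  E(\tau,\mu)=e^{i\pi\frac{\mu^2}{2k\tau}},\qquad
  \Psi(\tau,\mu)=\Phi(2k\tau,\mu)+\frac{i}{2\sqrt{-2ik\tau}}.
\end{equation*}
Arguments that stay fixed, usually $\tau$, are often omitted.

\subsubsection{Semikhatov's formulas}
The characters of the $(p,1)$ triplet algebra are
\begin{equation}\label{psi}
  \psi^\pm_r(\tau)=-\frac{2}{\eta(\tau)}\sum_{a\in L^\pm}
  a\,q^{\frac{(2ap+r)^2}{4p}},\qquad 1\leq r\leq p.
\end{equation}
In~\cite{S} they are written as
$(r\theta_{r,p}-2\theta'_{r,p})/(p\eta)$ and
$(r\theta_{p-r,p}+2\theta'_{p-r,p})/(p\eta)$ at $\nu=0$, with
$\theta'=\frac1{2i\pi}\partial_\nu\theta$; to obtain~\eqref{psi}, put
$x=\pm(2ap+r)$ in~\eqref{theta-def}.  We also need the coefficients
\begin{align*}
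  \sfS_{rs}(\tau)&=\frac{ir}{p}\cos\frac{\pi rs}{p}
  +\tau\,\frac{p-s}{p}\sin\frac{\pi rs}{p},\\
  \sfU_{rs}(\tau)&=\frac{ir(p-2s)\tau}{2p^2}\cos\frac{\pi rs}{p}
  +\Bigl(\frac{s(s-p)\tau^2}{2p^2}-\frac{\tau}{i\pi pk}
  +\frac{r^2}{2p^2}\Bigr)\sin\frac{\pi rs}{p}.
\end{align*}
In the three theorems below, $1\leq r\leq p$, and $m$ is any integer
such that $m+r$ is odd.

\begin{thm}[\cite{S}]\label{thm:B}
  The functions
  \begin{equation*}
    \sfB_{m,r}(\tau)=\hB_{m,r}(\tau)
    -\frac{\psi^+_r(\tau)}{\eta(\tau)}\,\Psi(\tau,m\tau)
    +\frac{\psi^-_r(\tau)}{\eta(\tau)}\,\Psi(\tau,(m-k)\tau)
  \end{equation*}
  satisfy $\sfB_{m+2k,r}=\sfB_{m,r}=-\sfB_{-m,r}$ and
  \begin{equation}\label{S-B}
    \sfB_{m,r}(-\tfrac1\tau)=-\frac{4i}{\sqrt{pk}}
    \psum_{n=0}^{k}\,\psum_{s=0}^{p}
    \sin\frac{\pi mn}{k}\;\sfS_{rs}(\tau)\,\hB_{-n,s}(\tau).
  \end{equation}
\end{thm}

\begin{thm}[\cite{S}]\label{thm:A}
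  The functions
  \begin{equation*}
    \sfA_{m,r}(\tau)=\hA_{m,r}(\tau)
    -\frac{2\psi^+_r(\tau)}{\eta(\tau)}\,\Phi'(2k\tau,m\tau)
    +\frac{2\psi^-_r(\tau)}{\eta(\tau)}\,\Phi'(2k\tau,(m-k)\tau)
  \end{equation*}
  satisfy $\sfA_{m+2k,r}=\sfA_{m,r}=\sfA_{-m,r}$ and
  \begin{multline}\label{S-A}
    \sfA_{m,r}(-\tfrac1\tau)=\frac{4\tau}{\sqrt{pk}}
    \psum_{n=0}^{k}\,\psum_{s=0}^{p}
    \cos\frac{\pi mn}{k}\;\sfS_{rs}(\tau)\,\hA_{-n,s}(\tau)\\
    +\frac{1}{\sqrt{pk}}\sum_{n=0}^{k-1}\sum_{s=1}^{p-1}
    \cos\frac{\pi mn}{k}\;\sfU_{rs}(\tau)\,\hC_{n,s}(\tau).
  \end{multline}
\end{thm}

In~\cite{S}, the terms with $s=p$, $n=0$, or $n=k$ are displayed
separately.  That form is recovered term by term from
$\sfS_{rp}=(-1)^r\frac{ir}{p}$, $\cos\pi m=-(-1)^r$, and the vanishing of
the terms with $s=0$ or with even $n+s$.

\subsubsection{The generating identity}
We define
\begin{equation}\label{rho}
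  \rho^\pm_r(\tau,u)=-\frac{2i\,E(\tau,u)}{\eta(\tau)^2}
  \sum_{a\in L^\pm}\sin(2\pi au)\,q^{\frac{(2ap+r)^2}{4p}}
  =2i\pi u\,\frac{\psi^\pm_r(\tau)}{\eta(\tau)}+O(u^3)
\end{equation}
and
\begin{equation}\label{sfH-def}
  \sfH_{m,r}(\tau,u)=\hH_{m,r}(\tau,u)
  -\rho^+_r\,\Psi(\tau,u+m\tau)+\rho^-_r\,\Psi(\tau,u+(m-k)\tau).
\end{equation}
Since $\Psi(\mu+u)=\Psi(\mu)+2i\pi u\,\Phi'(2k\tau,\mu)+O(u^2)$, we have
\begin{equation}\label{sfH-Taylor}
  \sfH_{m,r}(\tau,u)=\hC_{m,r}(\tau)+2i\pi u\,\sfB_{m,r}(\tau)
  -2\pi^2u^2\sfA_{m,r}(\tau)+O(u^3).
\end{equation}
Next, with $y^x=e^{i\pi ux/p}$ and
$\alpha^\pm_s=\sin\frac{\pi r}{p}(s\pm\frac u\tau)$, we set
\begin{equation}\label{W-def}
  \sfW_{rs}(\tau,u)=e^{-i\pi\frac{u^2}{pk\tau}}\,w_s,\qquad
  w_s=\frac{y^{p-s}\alpha^-_s-y^{s-p}\alpha^+_s}{y^p-y^{-p}}.
\end{equation}
The numerator of $w_s$ is odd in $u$, and the denominator is
$2i\sin\pi u$.  Hence $\sfW_{rs}$ is even and holomorphic for $|u|<1$.
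The linear term of the numerator gives
\begin{equation}\label{W-0}
  \sfW_{rs}(\tau,u)=\tfrac1\tau\,\sfS_{rs}(\tau)+O(u^2).
\end{equation}

\begin{thm}\label{thm:H}
  For $|u|<1$,
  \begin{multline}\label{S-H}
    \sfH_{m,r}(-\tfrac1\tau,\tfrac u\tau)
    =\frac{2}{\sqrt{pk}}\psum_{n=0}^{k}\,\psum_{s=0}^{p}
    \sfW_{rs}(\tau,u)\\
    \times\Bigl(e^{-i\pi\frac{mn}{k}}\,\hH_{-n,s}(\tau,u)
    +e^{i\pi\frac{mn}{k}}\,\hH_{-n,s}(\tau,-u)\Bigr).
  \end{multline}
\end{thm}

\subsubsection*{Plan of the paper}
Section~\ref{sec:Fourier} represents $\hH_{n,r}$ as a Fourier
coefficient.  In Section~\ref{sec:modular}, we prove~\bref{thm:H} and
read off~\bref{thm:B} and~\bref{thm:A}.  Appendix~\ref{app:theta} lists
the classical theta-function formulas, and Appendix~\ref{app:Phi}
proves the two difference equations for~$\Phi$.

\section{String functions as Fourier coefficients}\label{sec:Fourier}
\subsection{The theta quotients}
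Let $\theta_s$ stand for $\theta_{s,p}(\tau,\nu+\frac up)$, and let
$\vartheta=\vartheta(\tau,\nu)$ be the odd theta
function~\eqref{triple}.  We set
\begin{equation}\label{G-def}
  G^+_r(\tau,\nu,u)=\frac{\eta}{\vartheta}
  \bigl(y^{-r}\theta_r-y^r\theta_{-r}\bigr),\qquad
  G^-_r(\tau,\nu,u)=\frac{\eta}{\vartheta}
  \bigl(y^{-r}\theta_{p+r}-y^r\theta_{p-r}\bigr).
\end{equation}
Written as series, these are
\begin{equation}\label{G-series}
  G^\pm_r=\frac{\eta}{\vartheta}\sum_{a\in L^\pm}e^{2i\pi au}
  \Bigl(q^{\frac{(2ap+r)^2}{4p}}e^{i\pi(2ap+r)\nu}-(r\mapsto-r)\Bigr).
\end{equation}
Their only singularities in $\nu$ are at most simple poles on
$\oZ+\tau\oZ$.  For $n\in\oZ$, let
\begin{equation}\label{F-def}
  F^\pm_{n,r}(\nu,u)
  =q^{-\frac{n^2}{4k}}e^{-i\pi n(\nu+\frac uk)}\,G^\pm_r
  =\frac{E(k\nu+u)}{E(k\nu+u+n\tau)}\,G^\pm_r.
\end{equation}
By~\eqref{theta-shift} and~\eqref{vartheta-shift}, we have
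$G^+_r(\nu+1)=(-1)^{r+1}G^+_r(\nu)$, $G^+_r(-\nu,u)=G^+_r(\nu,-u)$, and
$G^\pm_r(\nu-\tau)=-q^{-k/4}e^{i\pi(k\nu+u)}G^\mp_r(\nu)$.  Therefore,
\begin{align}
  F^+_{n,r}(\nu+1,u)&=(-1)^{n+r+1}F^+_{n,r}(\nu,u),\label{F-1}\\
  F^+_{n,r}(-\nu,u)&=F^+_{-n,r}(\nu,-u),\label{F-refl}\\
  F^\pm_{n,r}(\nu-\tau,u)&=-F^\mp_{n-k,r}(\nu,u).\label{F-tau}
\end{align}
For a $2$-periodic function $f(\nu)$, we write
$\langle f\rangle_c=\frac12\int_c^{c+2}f\,d\nu$ for its mean value on the
line $c+\oR$.

\begin{lemma}\label{lemma:mean}
  For $n\in\oZ$ and $0\leq r\leq p$,
  \begin{gather}
    \langle F^+_{n,r}\rangle_{\tau/2}=\hH_{n,r}(\tau,u),\label{mean-up}\\
    \langle F^+_{n,r}\rangle_{-\tau/2}=\hH_{-n,r}(\tau,-u),\qquad
    \langle F^-_{n,r}\rangle_{-\tau/2}=-\hH_{n-k,r}(\tau,u).
    \label{mean-down}
  \end{gather}
\end{lemma}

\subsection{Proof of~\bref{lemma:mean}}\label{sec:proof-mean}
For odd $\ell$, the function $f(\nu)=\eta^3e^{i\pi\ell\nu}/\vartheta$ has
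period~$1$.  By~\eqref{triple} and~\eqref{vartheta-shift},
\begin{equation*}
  2i\pi\res_{\nu=0}f=-1,\qquad
  f(\nu+j\tau)=(-1)^jq^{\frac12j(j+\ell)}e^{2i\pi j\nu}f(\nu).
\end{equation*}
We translate the segment $[\frac{\tau-1}2,\frac{\tau+1}2]$ by $J\tau$ and
let the integer $J$ tend to $+\infty$.  The integral over the translated
segment tends to zero, and the poles $\tau,2\tau,\dots$ crossed on the
way give
\begin{equation}\label{one-over-theta}
  \langle f\rangle_{\tau/2}=\sum_{j\geq1}(-1)^{j+1}q^{\frac12j(j+\ell)}.
\end{equation}

If $n+r$ is even, both sides of~\eqref{mean-up} vanish, the left-hand one
by~\eqref{F-1}.  If $n+r$ is odd, we insert~\eqref{G-series}
in~\eqref{F-def} and integrate term by term,
using~\eqref{one-over-theta} with $\ell=2ap\pm r-n$.  The result
is~\eqref{H-def}.  The series in~\eqref{G-series} converges locally
uniformly in $(\nu,u)$, which justifies this step.  It also shows that
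the $a$-sum in~\eqref{H-def} converges locally uniformly in $u$ and can
be expanded termwise as in~\eqref{H-Taylor}.  Finally,
\eqref{mean-down} follows from~\eqref{mean-up} by~\eqref{F-refl}
and~\eqref{F-tau}.\qed

\section{Modular transformations}\label{sec:modular}
We fix $1\leq r\leq p$ and $m$ with $m+r$ odd, and take $|u|<1$.

\subsection{The $S$-transform of $G^+_r$}
We first show that
\begin{equation}\label{S-G}
  G^+_r(-\tfrac1\tau,\tfrac\nu\tau,\tfrac u\tau)
  =\sqrt{\frac{-2i\tau}{p}}\;E(\tau,k\nu+u)\psum_{s=0}^{p}
  \sfW_{rs}\,\bigl(G^+_s+(-1)^rG^-_s\bigr)(\tau,\nu,u).
\end{equation}
By continuity, we may assume that $u\neq0$.  We apply~\eqref{theta-S}
and~\eqref{vartheta-S} to~\eqref{G-def}.  Since
$\frac{(p\nu+u)^2}{2p}-\nu^2=\frac{(k\nu+u)^2}{2k}-\frac{u^2}{pk}$, the
left-hand side of~\eqref{S-G} equals
\begin{equation*}
  \sqrt{\frac{-2i\tau}{p}}\;E(\tau,k\nu+u)\,e^{-i\pi\frac{u^2}{pk\tau}}\,
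  \frac\eta\vartheta\sum_{s=0}^{2p-1}\alpha^+_s\theta_s.
\end{equation*}
Let $\Theta_s=\theta_s+(-1)^r\theta_{s+p}$.  Under $s\mapsto s+p$, both
$\alpha^+_s$ and $\Theta_s$ are multiplied by $(-1)^r$.  Thus
\eqref{S-G} amounts to
\begin{equation}\label{fold}
  \psum_{s=0}^{p}\alpha^+_s\Theta_s
  =\psum_{s=0}^{p}w_s\bigl(y^{-s}\Theta_s-(-1)^ry^s\Theta_{p-s}\bigr).
\end{equation}
From $\alpha^\pm_{p-s}=-(-1)^r\alpha^\mp_s$, we obtain
\begin{equation}\label{w-mirror}
  -(-1)^rw_{p-s}=\frac{y^s\alpha^+_s-y^{-s}\alpha^-_s}{y^p-y^{-p}},
\end{equation}
and hence $y^{-s}w_s-(-1)^ry^{p-s}w_{p-s}=\alpha^+_s$.  Replacing $s$ with
$p-s$ in the last term of~\eqref{fold} now proves that identity.

\subsection{The contour integral: proof of~\bref{thm:H}}
Let $\mu=k\nu+u+m\tau$ and $g^\pm(\nu)=E(k\nu+u)\,G^\pm_r$.  By
\eqref{F-def} and~\eqref{F-tau}, and by~\eqref{G-series}
and~\eqref{triple},
\begin{equation}\label{g}
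  g^\pm(\nu-\tau)=-g^\mp(\nu),\qquad
  2i\pi\res_{\nu=0}g^\pm=\rho^\pm_r.
\end{equation}
(For the residue, change $a$ to $-a$ in the $(r\mapsto-r)$ term.)  We
integrate
\begin{equation}\label{integrand}
  g^+(\nu)\,\Psi(\mu)=F^+_{m,r}(\nu)\,E(\mu)\Psi(\mu)
\end{equation}
with respect to $\nu$, counterclockwise around the parallelogram with
the vertices $\frac\tau2\pm\frac12$ and $-\frac{3\tau}2\pm\frac12$.  We use
the two difference equations in~\bref{lemma:Psi}.

\subsubsection{The poles}
The only lattice points inside are $0$ and $-\tau$.  By~\eqref{g}, the
integral equals
\begin{equation*}
  \rho^+_r\,\Psi(u+m\tau)-\rho^-_r\,\Psi(u+(m-k)\tau).
\end{equation*}

\subsubsection{The horizontal sides}
The function $g^+$ has period $2\tau$, and $F^+_{m,r}=g^+/E(\mu)$ has
period~$1$.  By~\eqref{Psi-tau} and~\eqref{mean-up}, the bottom and top
sides together contribute
\begin{equation*}
  \int_{\frac{\tau-1}2}^{\frac{\tau+1}2}
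  g^+(\nu)\bigl(\Psi(\mu-2k\tau)-\Psi(\mu)\bigr)\,d\nu
  =\langle F^+_{m,r}\rangle_{\tau/2}=\hH_{m,r}(\tau,u).
\end{equation*}

\subsubsection{The other two sides}
Here we use the right-hand side of~\eqref{integrand}.  The shift
$\nu\mapsto\nu+1$ preserves $F^+_{m,r}$ and sends $\mu$ to $\mu+k$.
By~\eqref{Psi-1}, the right and left sides together contribute
\begin{equation*}
  \frac{i}{\sqrt{-2ik\tau}}\psum_{n=0}^{k}
  \int_{\frac{\tau-1}2-2\tau}^{\frac{\tau-1}2}
  F^+_{m,r}(\nu)\,E(\mu+n)\,d\nu.
\end{equation*}
Expanding the square in $E(\mu+n)$ turns the integrand into
$e^{i\pi mn/k}E(k\nu+u+n)\,G^+_r$.

\subsubsection{Comparison}
With definition~\eqref{sfH-def}, the residue theorem thus states that
\begin{equation}\label{b-cycle}
  \sfH_{m,r}(\tau,u)=\frac{i}{\sqrt{-2ik\tau}}\psum_{n=0}^{k}
  e^{i\pi\frac{mn}{k}}
  \int_{\frac{\tau-1}2}^{\frac{\tau-1}2-2\tau}
  E(\tau,k\nu+u+n)\,G^+_r(\tau,\nu,u)\,d\nu.
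\end{equation}
We substitute $(-\frac1\tau,\frac\nu\tau,\frac u\tau)$ for $(\tau,\nu,u)$.
The new variable $\nu$ runs from $-\frac{\tau+1}2$ to $-\frac{\tau+1}2+2$,
so the integral becomes $\frac2\tau\langle\,\cdot\,\rangle_{-\tau/2}$.  The
Gaussian becomes $E(\tau,k\nu+u+n\tau)^{-1}$.  Together with the Gaussian
in~\eqref{S-G}, it converts $G^\pm_s$ into $F^\pm_{n,s}$
(see~\eqref{F-def}).  The constants multiply to
\begin{equation*}
  \frac{i\sqrt{-i\tau}}{\sqrt{2k}}\cdot\frac2\tau\cdot
  \sqrt{\frac{-2i\tau}{p}}=\frac{2}{\sqrt{pk}}.
\end{equation*}
Therefore,
\begin{equation*}
  \sfH_{m,r}(-\tfrac1\tau,\tfrac u\tau)
  =\frac2{\sqrt{pk}}\psum_{n=0}^{k}\,\psum_{s=0}^{p}
  e^{i\pi\frac{mn}{k}}\,\sfW_{rs}\,
  \bigl\langle F^+_{n,s}+(-1)^rF^-_{n,s}\bigr\rangle_{-\tau/2}.
\end{equation*}
By~\eqref{mean-down}, and because $m+r$ is odd, the mean value is
$\hH_{-n,s}(\tau,-u)+(-1)^m\hH_{n-k,s}(\tau,u)$.  Replacing $n$ with $k-n$
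in the second term gives~\eqref{S-H}.\qed

\subsection{$\hB_{m,r}(-\frac1\tau)$: proof of~\bref{thm:B}}\label{sec:S-B}
The right-hand side of~\eqref{S-H} is unchanged under $m\mapsto m+2k$
and under $(m,u)\mapsto(-m,-u)$.  The same is therefore true of
$\sfH_{m,r}$.  By~\eqref{sfH-Taylor}, this proves the periodicity and
reflection properties in both~\bref{thm:B} and~\bref{thm:A}, and shows
that $\hC_{-m,r}=\hC_{m,r}$.

Expanding~\eqref{S-H} by~\eqref{H-Taylor} and~\eqref{sfH-Taylor}, we
have, modulo $u^3$,
\begin{multline}\label{expanded}
  \hC_{m,r}(-\tfrac1\tau)+\frac{2i\pi u}{\tau}\,\sfB_{m,r}(-\tfrac1\tau)
  -\frac{2\pi^2u^2}{\tau^2}\,\sfA_{m,r}(-\tfrac1\tau)\\
  =\frac4{\sqrt{pk}}\psum_{n=0}^{k}\,\psum_{s=0}^{p}\sfW_{rs}
  \Bigl(\cos\frac{\pi mn}{k}\,
  \bigl(\hC_{-n,s}-2\pi^2u^2\hA_{-n,s}\bigr)
  +2\pi u\sin\frac{\pi mn}{k}\,\hB_{-n,s}\Bigr).
\end{multline}
By~\eqref{W-0}, the coefficient of $u$ gives~\eqref{S-B}.\qed

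\subsection{$\hA_{m,r}(-\frac1\tau)$: proof of~\bref{thm:A}}
We compare the coefficients of $u^2$ in~\eqref{expanded}.
By~\eqref{W-0}, the $\hA$-terms give the first sum in~\eqref{S-A}.  It
remains to evaluate the $\hC$-terms.

At $u=0$, we have $G^-_{p-s}=-G^+_s$, and so~\eqref{mean-down} gives
$\hC_{-n,s}=\hC_{n-k,p-s}$.  In particular, $\hC_{-n,p}=0$.  Under the
involution $(n,s)\mapsto(k-n,p-s)$, the product
$\cos\frac{\pi mn}{k}\,\hC_{-n,s}$ is thus multiplied by
$(-1)^m=-(-1)^r$.  Averaging over the involution replaces $\sfW_{rs}$
with $\frac12\sfV_{rs}$, where
$\sfV_{rs}=\sfW_{rs}-(-1)^r\sfW_{r,p-s}$, and makes the contributions of
$n=0$ and $n=k$ equal.  Using $\hC_{-n,s}=\hC_{n,s}$, we find that the
$\hC$-terms on the right of~\eqref{expanded} add up to
\begin{equation}\label{C-terms}
  \frac2{\sqrt{pk}}\sum_{n=0}^{k-1}\sum_{s=1}^{p-1}
  \cos\frac{\pi mn}{k}\;\sfV_{rs}\,\hC_{n,s}.
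\end{equation}
We add~\eqref{w-mirror} to $w_s$ and cancel the factor
$y^{p/2}-y^{-p/2}$:
\begin{align*}
  \sfV_{rs}&=e^{-i\pi\frac{u^2}{pk\tau}}\;
  \frac{y^{\frac p2-s}\alpha^-_s+y^{s-\frac p2}\alpha^+_s}
  {y^{\frac p2}+y^{-\frac p2}}\\
  &=\frac{e^{-i\pi\frac{u^2}{pk\tau}}}{\cos\frac{\pi u}2}
  \Bigl(\cos\tfrac{\pi(p-2s)u}{2p}\,\cos\tfrac{\pi ru}{p\tau}\,
  \sin\tfrac{\pi rs}{p}
  -i\sin\tfrac{\pi(p-2s)u}{2p}\,\sin\tfrac{\pi ru}{p\tau}\,
  \cos\tfrac{\pi rs}{p}\Bigr).
\end{align*}
The coefficient of $u^2$ here is
\begin{equation*}
  \Bigl(-\frac{i\pi}{pk\tau}+\frac{\pi^2}{8}-\frac{\pi^2(p-2s)^2}{8p^2}
  -\frac{\pi^2r^2}{2p^2\tau^2}\Bigr)\sin\frac{\pi rs}{p}
  -\frac{i\pi^2r(p-2s)}{2p^2\tau}\cos\frac{\pi rs}{p},
\end{equation*}
which equals $-\frac{\pi^2}{\tau^2}\sfU_{rs}(\tau)$.  Inserting it
in~\eqref{C-terms} and dividing by $-2\pi^2/\tau^2$ gives the second sum
in~\eqref{S-A}.\qed

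\section{Conclusions}
Theorems~\bref{thm:B} and~\bref{thm:A} are the coefficients of $u$ and
$u^2$ in~\eqref{S-H}.  The constant term is~\eqref{C-terms} with
$\sfV_{rs}=\sin\frac{\pi rs}{p}$, which is the Kac--Peterson formula for
$\hC_{m,r}(-\frac1\tau)$.  The coefficient of $u^d$ gives the
$S$-transform of the string function with the weight
$(a-\frac n{2k})^d$, for every~$d$.

The proof also accounts for the shape of the formulas.  The triplet
characters $\psi^\pm_r$ come from the residues of the theta quotient at
$0$ and $-\tau$, and the accompanying values of $\Phi$ are those of the
kernel at the same two points.  These residues vanish at $u=0$, which
is why $\Phi$ is absent from the transformation of the classical string
functions.

\appendix
\section{Theta-function conventions}\label{app:theta}
For integers $\varkappa\geq1$ and $s$, let
\begin{equation}\label{theta-def}
  \theta_{s,\varkappa}(\tau,\nu)=\sum_{x\in s+2\varkappa\oZ}
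  q^{\frac{x^2}{4\varkappa}}e^{i\pi x\nu},\qquad
  \eta(\tau)=q^{\frac1{24}}\prod_{j\geq1}(1-q^j).
\end{equation}
Directly from the series, for $j\in\oZ$,
\begin{equation}\label{theta-shift}
  \begin{gathered}
    \theta_{s,\varkappa}(\nu+1)=(-1)^s\theta_{s,\varkappa}(\nu),\qquad
    \theta_{s,\varkappa}(-\nu)=\theta_{-s,\varkappa}(\nu),\\
    \theta_{s,\varkappa}(\nu+j\tau)
    =q^{-\frac{\varkappa j^2}4}e^{-i\pi\varkappa j\nu}\,
    \theta_{s+\varkappa j,\varkappa}(\nu).
  \end{gathered}
\end{equation}
The classical $S$-transforms (see, e.g., \cite[Ch.~13]{K}) are
$\eta(-\frac1\tau)=\sqrt{-i\tau}\,\eta(\tau)$ and
\begin{equation}\label{theta-S}
  \theta_{r,\varkappa}(-\tfrac1\tau,\tfrac\nu\tau)
  =\sqrt{\frac{-i\tau}{2\varkappa}}\;e^{i\pi\frac{\varkappa\nu^2}{2\tau}}
  \sum_{s=0}^{2\varkappa-1}e^{-i\pi\frac{rs}{\varkappa}}\,
  \theta_{s,\varkappa}(\tau,\nu).
\end{equation}
For $\vartheta=\theta_{-1,2}-\theta_{1,2}$, the Jacobi triple product reads
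\begin{equation}\label{triple}
  \vartheta(\tau,\nu)=-2i\,q^{\frac18}\sin\pi\nu
  \prod_{j\geq1}(1-q^j)(1-e^{2i\pi\nu}q^j)(1-e^{-2i\pi\nu}q^j).
\end{equation}
So the zeros of $\vartheta$ are simple and form the lattice
$\oZ+\tau\oZ$, and $\vartheta=-2i\pi\eta^3\nu+O(\nu^3)$.  The case
$\varkappa=2$ of~\eqref{theta-shift} and~\eqref{theta-S} gives
\begin{gather}
  \vartheta(\nu+1)=\vartheta(-\nu)=-\vartheta(\nu),\qquad
  \vartheta(\nu+j\tau)=(-1)^jq^{-\frac{j^2}2}e^{-2i\pi j\nu}\vartheta(\nu),
  \label{vartheta-shift}\\
  \frac{\eta(-\frac1\tau)}{\vartheta(-\frac1\tau,\frac\nu\tau)}
  =i\,e^{-i\pi\frac{\nu^2}\tau}\,\frac{\eta(\tau)}{\vartheta(\tau,\nu)}.
  \label{vartheta-S}
\end{gather}

\section{Properties of the $\Phi$ function}\label{app:Phi}
These are the difference equations of~\cite{M,STT} in our normalization,
with their standard proof.

\begin{Lemma}\label{lemma:Psi}
  The function $\Psi(\mu)=\Psi(\tau,\mu)$ is entire in $\mu$, and
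  \begin{align}
    \Psi(\mu-2k\tau)-\Psi(\mu)&=E(\mu)^{-1},\label{Psi-tau}\\
    E(\mu+k)\Psi(\mu+k)-E(\mu)\Psi(\mu)
    &=\frac{i}{\sqrt{-2ik\tau}}\psum_{n=0}^{k}E(\mu+n).\label{Psi-1}
  \end{align}
\end{Lemma}
\begin{proof}
  The integral in~\eqref{Phi-def} converges locally uniformly in $\mu$,
  so $\Psi$ is entire.  Let $\sigma=\sqrt{-2ik\tau}$.  Then
  $\operatorname{Re}\sigma>0$, $2k\tau=i\sigma^2$, and
  $E(\mu)=e^{\pi\mu^2/\sigma^2}$.  Replacing $\sinh$ with $\exp$ in the
  numerator in~\eqref{Phi-def} adds an odd function to the integrand.
  Hence, as a principal value at $x=0$,
  \begin{equation*}
    \Psi(\mu)=-\,\mathrm{p.v.}\!\int_{\oR}
    \frac{e^{-\pi x^2-2i\pi\mu x/\sigma}}{1-e^{-2\pi\sigma x}}\,dx.
  \end{equation*}
  The shift $\mu\mapsto\mu-i\sigma^2$ multiplies the numerator by
  $e^{-2\pi\sigma x}$.  The left-hand side of~\eqref{Psi-tau} is therefore
  $\int_{\oR}e^{-\pi x^2-2i\pi\mu x/\sigma}dx=E(\mu)^{-1}$.

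  Next, $E(\mu)\Psi(\mu)=-\,\mathrm{p.v.}\int_{\oR}h(x)\,dx$, where
  \begin{equation*}
    h(x)=\frac{e^{-\pi(x+i\mu/\sigma)^2}}{1-e^{-2\pi\sigma x}}.
  \end{equation*}
  The denominator has period $i/\sigma$, so $\mu\mapsto\mu+k$ has the same
  effect as moving the line of integration up to $\oR+ik/\sigma$.  The
  left-hand side of~\eqref{Psi-1} is thus the principal-value integral
  of $h$ counterclockwise around the strip between the two lines.  In
  this strip, $h$ has Gaussian decay at both ends.  Its poles are
  $x=in/\sigma$, $0\leq n\leq k$, with the residues
  $E(\mu+n)/(2\pi\sigma)$.  The first and last lie on the boundary and
  count with the factor~$\frac12$, which gives~\eqref{Psi-1}.
\end{proof}

\end{document}
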